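\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\newcommand{\bx}{{\partial X}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Q}{\mathscr Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\ic}{\mathbin{\Box}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf Traces of Orlicz-Sobolev spaces on regular trees\\
via dyadic capacities
\footnotetext{\hspace{-0.35cm}
2020 {\it Mathematics Subject Classification}: 46E35, 46E30, 30L05
\endgraf{\it Key words and phrases}: regular tree, trace space, capacity,
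Orlicz-Sobolev space, linear extension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the trace space of the homogeneous first order Orlicz-Sobolev
space on a regular rooted tree for every doubling Young function and every
radial metric and measure. The least energy of an extension is comparable to an
explicit dyadic energy, with constants depending only on the doubling constant,
and doubling is necessary for this. For finite measures, a bounded linear
extension operator exists for all weights that admit traces if and only if the
Young function is comparable at infinity to $t^p$ with $p>1$. We also find all
Young functions, doubling or not, for which the dyadic norm of Z.~Wang describes
the traces, and we prove a trace formula on finite trees without any symmetry.
\end{abstract}

\section{Introduction}

Intrinsic descriptions of the boundary values of Sobolev functions go back to
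Gagliardo \cite{Ga}. He identified the traces of $W^{1,p}(\R^{d+1}_+)$ with
$B^{1-1/p}_{p,p}(\R^d)$ for $p>1$ and with $L^1(\R^d)$ for $p=1$. The extension
can be chosen linear in the first case but, by Peetre \cite{Pe}, not in the
second. For Orlicz-Sobolev versions in Euclidean spaces see, for instance,
\cite{DK,La}.

We consider a rooted $K$-ary tree $X$, $K\ge2$, with {\it radial weights}: each
edge of level $n\ge1$ has length $\ell_n>0$, and these edges share equally a
total mass $m_n>0$. The metric $e^{-\epsilon|x|}\,d|x|$ and the measure
$d\mu_\lambda=e^{-\beta|x|}(|x|+C)^\lambda\,d|x|$ used in \cite{KW,W}
correspond, up to bounded factors, to the {\it standard weights}
\begin{equation}\label{standard}
\ell_n=b^{-n},\quad m_n=b^{-\sigma n}n^\lambda,\qquad
b=e^\epsilon>1,\quad \sigma=(\beta-\log K)/\epsilon>0 .
\end{equation}
For $p>\sigma$, the traces of $N^{1,p}(X,\mu_\lambda)$ form a Besov-type space.
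This is due to Bj\"orn, Bj\"orn, Gill and Shanmugalingam \cite{BBGS} for
$\lambda=0$ and to Koskela and Wang \cite{KW} in general. Given a Young function
$\Phi$, put
\[
\phi_n(t)=m_n\Phi(t/\ell_n),\qquad
\A(f)=\sum_{n=1}^\infty\sum_{I\in\Q_n}\nu(I)\,\phi_n(|f_I-f_{\widehat I}|).
\]
Here $\nu$ is the uniform measure on the boundary $\bx$, $\Q_n$ is the $n$th
dyadic generation, $\widehat I$ is the parent of $I$ and $f_I$ is the mean of
$f$ on $I$. Wang \cite[Theorem 1.1]{W} proved that $\A$ describes the traces of
$N^{1,\Phi}(X,\mu_\lambda)$, with a linear extension operator, when
$\Phi(t)=t^p\log^{\lambda_1}(e+t)$ and $p>\sigma$.

Much more is now known when $\Phi(t)=t^p$. Koskela, Nguyen and Wang \cite{KNW}
found the radial weights for which traces exist. Fefferman and Klartag \cite{FK}
constructed uniformly bounded linear extension operators on finite binary trees
with radial weights, for $1<p<\infty$. Yang, Yuan and Zhao
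\cite[Theorem 2.1 and Proposition 2.3]{YYZ} recently did so on all finite
weighted trees, and they also gave a formula for the trace seminorm. For $p=2$
the trace energy on the boundary of a tree had been computed by Kigami
\cite{Ki}. Related limiting cases are studied in \cite{Ch,HWWX}. The
constructions of \cite{FK,YYZ} use the homogeneity of $t^p$, which lets one
equilibrium potential serve for oscillations of every size. For a general $\Phi$,
oscillations of different sizes are best absorbed at different depths.

Our main result covers all doubling Young functions and all radial weights. For
$n\ge0$ and $a\ge0$ define
\begin{equation}\label{cap}
C_n(a)=\inf\Big\{\sum_{k>n}\phi_k(v_k):\ v_k\ge0,\ \sum_{k>n}v_k=a\Big\},
\qquad H_n=C_n-C_{n-1},
\end{equation}
where the sequences are finitely supported and $C_{-1}=0$. A closed formula for
the capacity $C_n$ is given in \eqref{dual}. The functions $H_n$ are nonnegative
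and nondecreasing, and we set
\begin{equation}\label{B}
\B(f)=\sum_{n=0}^\infty\sum_{I\in\Q_n}\frac1{\nu(I)}
\int_I\int_I H_n(|f(\xi)-f(\zeta)|)\,d\nu(\xi)\,d\nu(\zeta).
\end{equation}
We work with the homogeneous space $\dot N^{1,\Phi}(X)$. It equals
$N^{1,\Phi}(X)$ for the standard weights and many others, see
Lemma~\ref{homog}. The trace $\Tr u$ is the limit of $u$ along $\nu$-almost
every ray.

\begin{thm}\label{main}
Let $X$ be a $K$-ary tree with arbitrary radial weights. Let $\Phi$ be a Young
function with $\Phi(ct)\le c^P\Phi(t)$ for all $c\ge1$ and $t\ge0$.
\begin{itemize}
\item[\rm(i)] If $C_0(1)=0$, then some $u\in\dot N^{1,\Phi}(X)$ tends to
infinity along every ray.
\item[\rm(ii)] If $C_0(1)>0$, then every $u\in\dot N^{1,\Phi}(X)$ has a trace,
and
\begin{equation}\label{equiv}
\inf\Big\{\int_X\Phi(g_u)\,d\mu:\ u\in\dot N^{1,\Phi}(X),\ \Tr u=f\Big\}
\approx\B(f)
\end{equation}
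for every measurable $f:\bx\to\R$, where $\inf\emptyset=\infty$. The constants
depend only on $P$. The trace space of $\dot N^{1,\Phi}(X)$ is the space
$\B^\Phi(\bx)$ of Definition~\ref{spaces}.
\end{itemize}
\end{thm}

No index condition or reflexivity is assumed, and $\Phi(t)=t$ is allowed. The
doubling assumption is optimal: for every non-doubling $\Phi$, \eqref{equiv}
fails to hold uniformly in the weights (Proposition~\ref{sharp}).

By the {\it trace space} we mean the image of $\Tr$ with the quotient norm. In
\cite{W} this term also includes the existence of a {\it bounded linear
extension operator}, that is, a bounded linear right inverse of $\Tr$. The next
theorem shows that the two notions have to be separated. It says that the
conclusion of \cite{FK,YYZ} characterizes the powers.

\begin{thm}\label{linear}
For a doubling Young function $\Phi$ the following are equivalent.
\begin{itemize}
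\item[\rm(a)] There is $p>1$ such that $\Phi(t)\approx t^p$ for $t\ge1$.
\item[\rm(b)] A bounded linear extension operator
$\B^\Phi(\bx)\to\dot N^{1,\Phi}(X)$ exists for all radial weights with
$\mu(X)<\infty$ and $C_0(1)>0$.
\end{itemize}
If {\rm(a)} fails, then {\rm(b)} fails for some weights with $\ell_n=b^{-n}$ and
$\dot N^{1,\Phi}(X)=N^{1,\Phi}(X)$.
\end{thm}

Thus (b) fails for $t^p\log^{\lambda_1}(e+t)$ whenever $\lambda_1\ne0$. Linear
extension can even fail for the measure $\mu_0$ of \cite{BBGS} and a reflexive
Orlicz space, see Example~\ref{ex}.

For the standard weights, we find the exact range of validity of
\cite[Theorem 1.1]{W}. Let $\A^\Phi(\bx)$ be the Orlicz-Besov space of \cite{W},
defined by the energy $\A$.

\begin{thm}\label{index}
Let $X$ carry the weights \eqref{standard} and let $\Phi$ be any Young function,
not necessarily doubling. Then $\A^\Phi(\bx)$ is the trace space of
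$N^{1,\Phi}(X,\mu_\lambda)$ if and only if there are $q>\sigma$ and $c>0$ with
\begin{equation}\label{low}
\Phi(Lt)\ge cL^q\Phi(t)\qquad\text{for all }L,t\ge1.
\end{equation}
In this case there is a bounded linear extension operator.
\end{thm}

For the functions of \cite{W}, condition \eqref{low} means $p>\sigma$. The
remaining parameters are settled by Theorem~\ref{main}.

\begin{cor}\label{border}
Let $\Phi(t)\approx t^p\log^{\lambda_1}(e+t)$, where $p>1$, $\lambda_1\in\R$ or
$p=1$, $\lambda_1\ge0$. Let $p\le\sigma$, $\lambda_2\in\R$ and
$\lambda=\lambda_1+\lambda_2$. If $p=\sigma$ and $\lambda>p-1$, then the trace
space of $N^{1,\Phi}(X,\mu_{\lambda_2})$ is given by the norm
\[
\|f\|_{L^p(\bx)}+\Big(\sum_{n=1}^\infty n^{\lambda-p}
\sum_{I\in\Q_n}\int_I|f-f_I|^p\,d\nu\Big)^{1/p},
\]
and there is a bounded linear extension operator. If $p=\sigma=1$ and
$\lambda=0$, then the trace space is $L^1(\bx)$ and there is no such operator.
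In all other cases some function in $N^{1,\Phi}(X,\mu_{\lambda_2})$ has no trace.
\end{cor}

The point of the corollary is the case $\lambda_1\neq0$. For $\lambda_1=0$, the
trace spaces with $p=1$ were found in \cite{KW}, the case $p>1$ is within reach
of \cite{FK,YYZ}, and \cite{HWWX} studies the analogous weights on half-spaces.

Our method also works without symmetry. Let $T$ be a finite rooted tree with at
least one edge. Its leaves are the vertices without children, and the other
vertices are called interior. Let the edge from $x\ne0$ to its parent $\hat x$
carry its own strictly convex $C^1$ Young function $\phi_x$, and let
$\D(u)=\sum_{x\ne0}\phi_x(|u(x)-u(\hat x)|)$. For interior $x$ and $s\geq 0$, let
$U_x^s$ minimize the energy on the subtree rooted at $x$, among the functions
equal to $s$ at $x$ and to $0$ at the leaves. For a leaf $\xi>x$ put
\[
C_{x,\xi}(t)=\int_0^t\phi_\xi'\big(U_x^s(\hat\xi)\big)\,ds,\qquad
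H_{x,\xi}=C_{x,\xi}-C_{\hat x,\xi}\ \ (x\neq0),\qquad H_{0,\xi}=C_{0,\xi}.
\]
These functions are computed by the recursion \eqref{rec}.

\begin{thm}\label{finite}
Suppose that $1<q\le P$ and that
$c^q\phi_x(t)\le\phi_x(ct)\le c^P\phi_x(t)$ for all $x\neq0$, $c\ge1$ and
$t\ge0$. Then every function $f$ on the leaves of $T$ satisfies
\[
\min\{\D(u):u=f\text{ on the leaves}\}\approx
\sum_{x\ \mathrm{interior}}\ \min_{c\in\R}\sum_{\xi>x}H_{x,\xi}(|f(\xi)-c|),
\]
where $\xi$ runs over leaves and the constants depend only on $q$ and $P$.
\end{thm}

For $\phi_x(t)=c_xt^p$ this is the trace formula of \cite[Section 2]{YYZ}, where
the leaves are likewise weighted by the equilibrium current.
Theorem~\ref{finite} extends it to Orlicz and variable exponent energies. We do
not treat infinite trees with non-radial weights.

Section~\ref{s2} collects definitions and elementary facts, and
Section~\ref{s3} contains the proofs. We write $A\lesssim B$ if $A$ is at most a
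constant multiple of $B$, and $A\approx B$ if $A\lesssim B\lesssim A$.

\section{Preliminaries}\label{s2}

\subsection{Regular trees and their boundaries}

The root of $X$ is $0$, and every vertex has $K$ children. The set of vertices
at graph distance $n$ from $0$ is $V_n$, and the edges $[\hat x,x]$ with
$x\in V_n$ have level $n$. Such an edge is an interval of length $\ell_n$, and on
it $\mu$ is the multiple of arc length $ds$ with mass $K^{-n}m_n$. We write $x<y$
if $y$ is a descendant of $x$.

The boundary $\bx$ consists of the rays $\xi=0x_1x_2\cdots$, where
$x_n=x_n(\xi)\in V_n$. Let $I_x$ be the set of rays through $x$, and let
$\Q_n=\{I_x:x\in V_n\}$. The probability measure $\nu$ gives mass $K^{-n}$ to each
$I\in\Q_n$. For $f\in L^1(\bx)$, let $E_nf$ equal $f_I$ on each $I\in\Q_n$. Then
$E_nf\to f$ a.e.\ by martingale convergence. For every vertex $x$ we fix two
distinct children $x',x''$ and put $h_x=\chi_{I_{x'}}-\chi_{I_{x''}}$.

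\subsection{Young functions and Orlicz spaces}

A {\it Young function} is a convex function $F:[0,\infty)\to[0,\infty)$ that
vanishes exactly at $0$. We denote its left derivative by $F'$ and its conjugate
by $F^*(\tau)=\sup_{t\ge0}(\tau t-F(t))$. We write $F\in\Delta(P)$ if
$F(ct)\le c^PF(t)$ for all $c\ge1$ and $t\ge0$. The usual doubling condition
$F(2t)\lesssim F(t)$ holds if and only if $F\in\Delta(P)$ for some $P\geq1$. If
$F\in\Delta(P)$, then $(s/t)^PF(t)\le F(s)\le(s/t)F(t)$ for $0\le s<t$, and hence
\begin{equation}\label{slope}
(t-s)F(t)/t\le F(t)-F(s)\le P(t-s)F(t)/t .
\end{equation}
The infimal convolution $(F_1\ic F_2)(t)=\min_{0\le w\le t}(F_1(w)+F_2(t-w))$ of
Young functions is a Young function. It belongs to $\Delta(P)$ if $F_1$ and $F_2$
do.

The Orlicz space $L^\Phi$ carries the Luxemburg norm
$\inf\{k>0:\int\Phi(|g|/k)\le1\}$. On a finite measure space, Young functions
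that are comparable on $[1,\infty)$ give equivalent norms; see \cite{RR}.

\subsection{Orlicz-Sobolev spaces on $X$}

The space $\dot N^{1,\Phi}(X)$ consists of the continuous functions $u$ that are
absolutely continuous on each edge and whose minimal upper gradient
$g_u=|du/ds|$ lies in $L^\Phi(X,\mu)$. Its norm is $|u(0)|+\|g_u\|_{L^\Phi}$. The
space $N^{1,\Phi}(X)$ is defined by the norm $\|u\|_{L^\Phi}+\|g_u\|_{L^\Phi}$.
Multiplying $ds$ and $d\mu$ by functions bounded away from $0$ and $\infty$ gives
equivalent norms, which justifies \eqref{standard}.

Write $\D(u)=\int_X\Phi(g_u)\,d\mu$, $u_n(\xi)=u(x_n)$ and
$v_n^u(\xi)=\int_{[x_{n-1},x_n]}g_u\,ds$. Jensen's inequality on each edge gives
\begin{equation}\label{energy}
\sum_{n\ge1}\int_\bx\phi_n(|u_n-u_{n-1}|)\,d\nu
\le\sum_{n\ge1}\int_\bx\phi_n(v_n^u)\,d\nu\le\D(u),
\end{equation}
with equalities if $u$ is affine on every edge. Every sequence $(u_n)_{n\geq0}$
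with $u_n$ constant on the elements of $\Q_n$ defines such an edgewise affine
function. All functions on $X$ that we construct are of this kind.

\begin{lem}\label{homog}
If $\sum_n\ell_n<\infty$ and $\ell_k\sum_{n\ge k}m_n\lesssim m_k$ for all $k$,
then $N^{1,\Phi}(X)=\dot N^{1,\Phi}(X)$ with equivalent norms, for every Young
function $\Phi$. This applies to \eqref{standard}, and also whenever
$m_k\ge\ell_k$ for all $k$ and $\mu(X)<\infty$.
\end{lem}

\begin{proof}
Let $L=\sum_n\ell_n$. On the $n$th edge of a ray, convexity gives
$\Phi(|u-u(0)|/L)\le\sum_{k\le n}(\ell_k/L)\Phi(v_k^u/\ell_k)$. Hence
\[
\int_X\Phi\Big(\frac{|u-u(0)|}L\Big)d\mu\le
\sum_{k\ge1}\frac{\ell_k}L\sum_{n\ge k}m_n\int_\bx\Phi(v_k^u/\ell_k)\,d\nu
\lesssim\D(u).
\]
As $\mu(X)<\infty$, we get $\|u\|_{L^\Phi}\lesssim|u(0)|+\|g_u\|_{L^\Phi}$.
Averaging over one edge at the root gives
$|u(0)|\lesssim\|u\|_{L^\Phi}+\|g_u\|_{L^\Phi}$.
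\end{proof}

\subsection{Capacities and Besov-type spaces on $\bx$}

For a nonempty set $J$ of levels, define $C_J$ as in \eqref{cap} with $k\in J$ in
place of $k>n$. This function is convex, nondecreasing and continuous. Therefore
$C_J(\sum_{k\in J}v_k)\le\sum_{k\in J}\phi_k(v_k)$ also for infinite summable
sequences $v_k\ge0$. The conjugate of $C_n$ is $\sum_{k>n}\phi_k^*$, so
\begin{equation}\label{dual}
C_n(a)=\sup_{\tau\ge0}\Big(a\tau-\sum_{k>n}m_k\Phi^*(\tau\ell_k/m_k)\Big).
\end{equation}
Let $\Phi\in\Delta(P)$. Then $C_J(ca)\le c^PC_J(a)$ for $c\ge1$. Thus either
$C_0\equiv0$, or all $C_n\ge C_0$ are Young functions in $\Delta(P)$ with
\[
C_{n-1}=\phi_n\ic C_n\qquad(n\ge1).
\]
By \eqref{dual}, the second alternative holds exactly when
$\sum_km_k\Phi^*(\tau\ell_k/m_k)<\infty$ for some $\tau>0$. For powers this is
the condition of \cite{KNW}.

\begin{defn}\label{spaces}
The spaces $\B^\Phi(\bx)$ and $\A^\Phi(\bx)$ consist of the functions $f$ for
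which, respectively,
\begin{align*}
\|f\|_{\B^\Phi}&=\|f\|_{L^1(\bx)}+\inf\{k>0:\B(f/k)\le1\},\\
\|f\|_{\A^\Phi}&=\|f\|_{L^\Phi(\bx)}+\inf\{k>0:\A(f/k)\le1\}
\end{align*}
is finite.
\end{defn}

The functions $H_n$ need not be convex. That $\|\cdot\|_{\B^\Phi}$ is equivalent
to a norm is part of Theorem~\ref{main}. For the weights \eqref{standard},
$\A^\Phi$ is the space $\B_\Phi^{\theta,\lambda}$ of \cite{W} with
$(1-\theta)p=\sigma$.

If $\Phi(t)=t^p$, then H\"older's inequality gives $C_n(a)=W_na^p$, where
\[
W_n=\Big(\sum_{k>n}(\ell_k^p/m_k)^{1/(p-1)}\Big)^{1-p}\quad(p>1),\qquad
W_n=\inf_{k>n}m_k/\ell_k\quad(p=1).
\]
With $W_{-1}=0$, we then have for $f\in L^1(\bx)$
\begin{equation}\label{power}
\B(f)\approx\sum_{n\ge0}(W_n-W_{n-1})\|f-E_nf\|_{L^p(\bx)}^p .
\end{equation}

\section{Proofs}\label{s3}

\subsection{Proof of Theorem \ref{main}}

Both halves of \eqref{equiv} come from summing a one-edge inequality along rays,
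with $C_n(|f-u_n|)$ recording the cost that remains after level $n$. This way of
bookkeeping is the potential function method, familiar from optimal control and
from online algorithms (see e.g.\ \cite{BKP}). In the next two lemmas, $\phi$ and
$C$ are Young functions, $\widehat C=\phi\ic C$ and $H=C-\widehat C$. For $d>0$
and $0\le v\le d$ put
\begin{equation}\label{G}
G=\begin{cases}
H(2d)-C(3d/4)+C(3d/4-v/2)&\text{if }v<d,\\
\widehat C(d/4)-\widehat C(3d/4)&\text{if }v=d.
\end{cases}
\end{equation}

\begin{lem}\label{edge1}
The function $H$ is nonnegative and nondecreasing, and
\begin{equation}\label{hardy1}
2\widehat C(s+w)+H(s)\le2C(s)+\phi(2w)\qquad(s,w\ge0).
\end{equation}
Moreover, if $y\in\R$ and $z=|y-d|$, then
\begin{equation}\label{move}
C(|y-v|)-\widehat C(|y|)\le G+H(5z)+2vC'(5z)\chi_{\{z>d/4\}}.
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from the convexity of $C$ and the formula
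\begin{equation}\label{Hmax}
H(t)=\max_{0\le w\le t}\big(C(t)-C(t-w)-\phi(w)\big).
\end{equation}
Inequality \eqref{hardy1} holds because
\[
2\widehat C(s+w)\le\widehat C(s)+\widehat C(s+2w)
\le\big(C(s)-H(s)\big)+\big(C(s)+\phi(2w)\big).
\]
The left side of \eqref{move} equals $H(|y|)+C(|y-v|)-C(|y|)$. Suppose first that
$z\le d/4$, so that $3d/4\le y\le2d$. If $v<d$, then $|y-v|\le y-v/2$, and the
left side is at most $H(2d)-C(y)+C(y-v/2)\le G$ by convexity. If $v=d$, it equals
$H(z)+\widehat C(z)-\widehat C(y)\le H(z)+G$.

If $z>d/4$, then $|y|,|y-v|\le5z$, and the left side is at most $H(5z)+vC'(5z)$.
It remains to note that $G\ge-vC'(d)\ge-vC'(5z)$. For $v=d$ this uses that the
increments of $\widehat C$ do not exceed those of $C$, since $H$ is
nondecreasing.
\end{proof}

\begin{lem}\label{edge2}
Let $\phi,C\in\Delta(P)$. There are $\kappa\in(0,1)$ and $M\ge1$, depending only
on $P$, with the following property. For every $d>0$ there is $v\in[0,d]$ such
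that $G\le-\kappa\phi(v)$ and
\begin{equation}\label{step}
C(|y-v|)+\kappa\phi(v)\le\widehat C(|y|)+MH(8|y-d|)\qquad\text{for all }y\in\R.
\end{equation}
\end{lem}

Note that \eqref{step} also holds for $d=v=0$.

\begin{proof}
Let $\rho(t)=tH(t)/C(t)$. We claim that for $0<t\le r$,
\begin{equation}\label{rho}
\rho(t)\le P\rho(r),\qquad\phi(\rho(t)/P)\le\min\{H(t),\widehat C(t)\}.
\end{equation}
We may assume that $H(t)>0$. Let $w\in(0,t]$ attain the maximum in \eqref{Hmax}
and put $D(r)=C(r)-C(r-w)$. Then $D$ is nondecreasing,
$\phi(w)\le\min\{D(t),\widehat C(t)\}$, and $wC(r)/r\le D(r)\le PwC(r)/r$ by
\eqref{slope}. Hence
\[
\frac{\rho(r)}w\ge\frac{H(r)}{D(r)}\ge1-\frac{\phi(w)}{D(r)}
\ge1-\frac{\phi(w)}{D(t)}=\frac{H(t)}{D(t)}\ge\frac{\rho(t)}{Pw}.
\]
This proves the first inequality in \eqref{rho}. It also shows that
$\rho(t)/P\le wH(t)/D(t)\le w$. Thus $\phi(\rho(t)/P)\le\phi(w)H(t)/D(t)$ by
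convexity, which gives the second one.

Now set
\[
v=\min\{d,\,4^P\rho(2d)\}.
\]
By \eqref{rho}, $\phi(v)\le(4^PP)^P\min\{H(2d),\widehat C(2d)\}$. If $v<d$, then
\[
C(3d/4)-C(3d/4-v/2)\ge\frac v2\,\frac{C(d/2)}{d/2}
\ge\frac{v\,C(2d)}{4^Pd}=2H(2d),
\]
so $G\le-H(2d)$. If $v=d$, then
$G\le-\frac23\widehat C(3d/4)\le-6^{-P}\widehat C(2d)$. In both cases
$G\le-\kappa\phi(v)$ with $\kappa=(6\cdot4^PP)^{-P}$. Finally, if $z>d/4$, then
\eqref{rho} and \eqref{slope} give
\[
vC'(5z)\le4^PP\rho(8z)\cdot P\,\frac{C(8z)}{8z}=4^PP^2H(8z).
\]
So \eqref{move} yields \eqref{step} with $M=1+2\cdot4^PP^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $C_0(1)=0$, then $C_0\equiv0$. For each $j\ge1$ choose $v^j_k\ge0$ with
$\sum_kv_k^j=2^j$ and $\sum_k\phi_k(v_k^j)\le1$. The numbers
$v_k=\sum_j2^{-j}v_k^j$ satisfy $\sum_kv_k=\infty$ and, by convexity,
$\sum_k\phi_k(v_k)\le1$. The function with $u_n=\sum_{k\le n}v_k$ proves (i). From
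now on let $C_0(1)>0$.

\medskip\noindent{\bf Trace Part:}
Let $u\in\dot N^{1,\Phi}(X)$ and $v_n=v_n^u$. Since $\Phi$ is doubling,
$\D(u)<\infty$. Jensen's inequality, \eqref{cap} and \eqref{energy}, applied to
partial sums, give
\begin{equation}\label{L1}
C_0\Big(\int_\bx\sum_{n\ge1}v_n\,d\nu\Big)\le\D(u).
\end{equation}
Hence $\sum_nv_n\in L^1(\bx)$. So $f=\Tr u$ exists a.e., and $u_n\to f$ in
$L^1(\bx)$.

Put $s_n=|f-u_n|$. As $s_{n-1}\le s_n+v_n$, inequality \eqref{hardy1} gives
\[
2C_{n-1}(s_{n-1})+H_n(s_n)\le2C_n(s_n)+\phi_n(2v_n)\qquad(n\ge1).
\]
Sum over $1\le n\le N$, and use $H_0=C_0$ and
$2C_N(s_N)\le2\sum_{n>N}\phi_n(v_n)\le\sum_{n>N}\phi_n(2v_n)$. Letting
$N\to\infty$, we obtain the Hardy-type inequality
\begin{equation}\label{hardy}
\sum_{n\ge0}H_n(|f-u_n|)\le\sum_{n\ge1}\phi_n(2v_n)\qquad\text{a.e.\ on }\bx.
\end{equation}
If $\xi,\zeta\in I\in\Q_n$, then $u_n(\xi)=u_n(\zeta)$, and the monotonicity of
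$H_n$ gives
$H_n(|f(\xi)-f(\zeta)|)\le H_n(2s_n(\xi))+H_n(2s_n(\zeta))$. Applying
\eqref{hardy} to $2u$, we conclude that
\[
\B(f)\le2\int_\bx\sum_{n\ge0}H_n(2s_n)\,d\nu\le2\cdot4^P\D(u).
\]

\medskip\noindent{\bf Extension Part:}
Let $\B(f)<\infty$ and $h=f/8$. For each $x\in V_n$ choose $\zeta\in I_x$ at which
$\int_{I_x}H_n(|f-f(\zeta)|)\,d\nu$ does not exceed its average over
$\zeta\in I_x$, and put $c_x=h(\zeta)$. Then
\[
\sum_{n\ge0}\sum_{x\in V_n}\int_{I_x}H_n(8|h-c_x|)\,d\nu\le\B(f).
\]
Set $u(0)=c_0$. Suppose that $x\in V_n$ and that $u(\hat x)$ has been defined. Let
$d=|c_x-u(\hat x)|$, and take $v$ from Lemma~\ref{edge2} for $\phi=\phi_n$ and
$C=C_n$, with $v=0$ if $d=0$. Define $u(x)$ by moving the distance $v$ from
$u(\hat x)$ towards $c_x$. After a translation and possibly a reflection,
\eqref{step} says that on $I_x$
\[
C_n(|h-u_n|)+\kappa\phi_n(|u_n-u_{n-1}|)
\le C_{n-1}(|h-u_{n-1}|)+MH_n(8|h-c_x|).
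\]
Summing along rays and integrating, we get for every $N$
\[
\int_\bx C_N(|h-u_N|)\,d\nu+
\kappa\sum_{n=1}^N\int_\bx\phi_n(|u_n-u_{n-1}|)\,d\nu\le M\B(f).
\]
Thus $\D(u)\le M\B(f)/\kappa$, and $u$ has a trace. Put $r=h-\Tr u$ and
$C_\infty=\sup_nC_n$. Since $C_n\le C_N$ for $n\le N$, Fatou's lemma and then
monotone convergence give
\begin{equation}\label{rest}
\int_\bx C_\infty(|r|)\,d\nu\le M\B(f).
\end{equation}
If $C_\infty(1)=\infty$, then $C_\infty=\infty$ on $(0,\infty)$. Hence $r=0$
a.e., and $8u$ is the required extension.

Suppose that $W=C_\infty(1)<\infty$. A nearly optimal sequence for $C_n(a)$ is
supported in some interval $(n,n']$, and it can be followed by a nearly optimal
sequence for $C_{n'}(a')$. Hence $C_\infty$ is subadditive. It is also convex and
vanishes at $0$, so $C_\infty(a)=Wa$. Now \eqref{rest} reads
$W\|r\|_{L^1}\le M\B(f)$, and we extend $r$ by the method of Gagliardo \cite{Ga}.
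As locally constant functions are dense in $L^1(\bx)$, we can write
\[
r=\sum_ia_i\chi_{I_i},\qquad a_i\neq0,\quad I_i\in\Q_{n_i},\quad
\sum_i|a_i|\nu(I_i)\le2\|r\|_{L^1}.
\]
Choose successively disjoint finite sets of levels $J_i\subset(n_i,\infty)$ and
numbers $t_k\ge0$ with $\sum_{k\in J_i}t_k=|a_i|$ and
$\sum_{k\in J_i}\phi_k(t_k)\le2W|a_i|$. Define $w$ by $w_0=0$,
$w_k-w_{k-1}=\operatorname{sgn}(a_i)t_k\chi_{I_i}$ for $k\in J_i$, and
$w_k=w_{k-1}$ for the other $k$. Then $\D(w)\le4W\|r\|_{L^1}\le4M\B(f)$. Moreover
$\Tr w=r$, because $\sum_i|a_i|\chi_{I_i}<\infty$ a.e. So $8(u+w)$ has trace $f$
and energy at most $16^P(\D(u)+\D(w))$. This proves \eqref{equiv}.

By \eqref{equiv} and the convexity of $\D$, the number $\inf\{k:\B(f/k)\le1\}$ is
comparable to $\inf\{\|g_u\|_{L^\Phi}:\Tr u=f\}$. By \eqref{L1},
$\|\Tr u-u(0)\|_{L^1}\le C_0^{-1}(1)\|g_u\|_{L^\Phi}$. Hence $\|f\|_{\B^\Phi}$ is
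equivalent to the quotient norm.
\end{proof}

\begin{prop}\label{sharp}
Let $\Phi$ be a Young function that is not doubling, and let $A\ge1$. Then there
are radial weights with $C_0(1)>0$ and a locally constant $f$ such that
$\inf\{\D(u):\Tr u=f/A\}>A\B(f)$.
\end{prop}

\begin{proof}
Fix an integer $N\ge7A$. Let $L$ be a large integer, put $\eta=K^{-NL-1}$, and
pick $s>0$ with $\Phi(2s)\ge\eta^{-2}\Phi(s)$. Choose the weights so that
\[
\phi_k=K^k\Phi\quad(k=L,2L,\dots,NL),\qquad\phi_{NL+1}(t)=\eta\,\Phi(st)/\Phi(s),
\]
and $\phi_k=K^k\Phi/\Phi(2^{-k})$ for all other $k$. Then
$C_0(1)\ge\inf_k\phi_k(2^{-k})>0$. Take nested sets $I_n\in\Q_n$ and let
$f=\sum_{j=1}^N\chi_{I_{jL}}$.

Only the sets $I_n$ with $n<NL$ contribute to $\B(f)$. Let $jL\le n<(j+1)L$. Then
$H_n\le\min\{\phi_{(j+1)L},\phi_{NL+1}\}$. Also, $|f(\xi)-f(\zeta)|\le1$ for
$\xi,\zeta\in I_n$ unless one of these points lies in $I_{(j+2)L}$. Therefore
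$\B(f)\le NL(\eta+2K^{-L}\Phi(N))$, which tends to $0$ as $L\to\infty$.

Suppose that $\Tr u=f/A$ and $\D(u)\le1$. Then $|u_k-u_{k-1}|\le2$ for $k=NL+1$,
and $|u_k-u_{k-1}|\le2^{-k}$ for the other $k\notin\{L,2L,\dots,NL\}$. These
increments add up to at most $3$ on each ray. As $\Tr u$ takes the values $0$ and
$N/A\ge7$, some edge of a level $jL$, $1\le j\le N$, has an increment of size at
least $1/(2N)$. Thus the infimum is at least $\min\{1,\Phi(1/(2N))\}$, for every
$L$.
\end{proof}

\subsection{Proof of Theorem \ref{linear}}

We start with the powers. For $p>1$ the next lemma is the version of
\cite[Theorem 1.1]{FK} for infinite trees, and its negative part is the analogue
of Peetre's theorem. The proof uses selected layers, as in \cite{HWWX,KW}.

\begin{lem}\label{powers}
Let $\Phi(t)=t^p$, $p\ge1$, and let $W_0>0$. A bounded linear extension operator
exists if and only if $W_n\to\infty$. This is always the case when $p>1$.
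\end{lem}

\begin{proof}
The last claim is clear from the formula for $W_n$. Let $W_n\to\infty$. Put
$n_0=0$, and let $n_{j+1}$ be the least $n$ with $W_n\ge2W_{n_j}$. Since
$W_{n_{j+1}-1}<2W_{n_j}$, there are $\theta_k\ge0$, $k\ge n_{j+1}$, with sum $1$
and $\sum_k\phi_k(\theta_k)\le2W_{n_j}$. Since $W_{n_{j+2}}\ge4W_{n_j}$, we have
$\sum_{k>n_{j+2}}\theta_k\le2^{-1/p}$. Discarding these terms and normalizing, we
get numbers $\theta_{j,k}\ge0$, supported in $n_{j+1}\le k\le n_{j+2}$, with
$\sum_k\theta_{j,k}=1$ and $\sum_k\phi_k(\theta_{j,k})\lesssim W_{n_j}$. Define
$u$, linearly in $f$, by
\[
u_0=E_0f,\qquad u_k-u_{k-1}=\sum_{j\geq0}\theta_{j,k}(E_{n_{j+1}}f-E_{n_j}f).
\]
Each sum has at most two nonzero terms, so
$\D(u)\lesssim\sum_jW_{n_j}\|f-E_{n_j}f\|_{L^p}^p$. With $n_{-1}=-1$ we have
$W_{n_j}\le2(W_{n_j}-W_{n_{j-1}})$. Also
$\|f-E_{n_j}f\|_{L^p}\le2\|f-E_nf\|_{L^p}$ for $n\le n_j$. Hence
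$\D(u)\lesssim\B(f)$ by \eqref{power}. As $u_{n_{j+1}}$ lies between $E_{n_j}f$
and $E_{n_{j+1}}f$, the trace of $u$ is $f$.

If $W_n$ is bounded, then $p=1$ and the trace space is $L^1(\bx)$ by
\eqref{power}. By \eqref{energy}, a bounded linear extension operator could be
taken with edgewise affine values. It would then embed $L^1(\bx)$ isomorphically
into $\ell^1$. This is impossible, because $\ell^1$ has the Schur property and
$L^1(\bx)$ does not.
\end{proof}

The next lemma says that a linear operator must use the same levels for
oscillations of different sizes. This obstruction is akin to the dependence of
extension operators on $p$ observed in \cite[Section 1]{FK} and
\cite[Remark 1.2]{YYZ}. The proof uses the standard device of averaging over
signs.

\begin{lem}\label{obstr}
Let $\Phi\in\Delta(P)$ and $C_0(1)>0$, and let $\Ext$ be a bounded linear
extension operator. Then there is a constant $A$ with the following property. For
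every $n\geq1$ and every partition of $\{k:k>n\}$ into two nonempty sets, one of
the two sets, $J$, satisfies
\[
C_J(a)\le A\Lambda\qquad\text{whenever }K\le\Lambda\le K^n\text{ and }
C_n(a)\le\Lambda .
\]
\end{lem}

\begin{proof}
Let $\delta=2K^{-n-1}$. For $x\in V_n$ and $k>n$ put
$\pi_{x,k}(u)=\delta^{-1}\int_\bx h_x(u_k-u_{k-1})\,d\nu$. By \eqref{energy} and
Jensen's inequality,
\begin{equation}\label{pi}
\D(u)\ge\delta\sum_{x\in V_n}\sum_{k>n}\phi_k(|\pi_{x,k}(u)|).
\end{equation}
Since $\int h_xu_n\,d\nu=0$ and $u_k\to\Tr u$ in $L^1$, we have
$\sum_{k>n}\pi_{x,k}(\Ext h_x)=1$. So one set $J$ of the partition satisfies
$\sum_{k\in J}|\pi_{x,k}(\Ext h_x)|\ge1/2$ for at least half of the vertices
$x\in V_n$.

Given $a$ and $\Lambda$, choose a set $S$ of $\lfloor1/(\delta\Lambda)\rfloor$ such
vertices. This is possible since $1\le1/(\delta\Lambda)\le K^n/2$, and we have
$1/2\le\delta\Lambda\,\#S\le1$. For signs $\varepsilon_x=\pm1$ let
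$f=a\sum_{x\in S}\varepsilon_xh_x$. A nearly optimal sequence for $C_n(a)$ gives
an extension of $f$ that vanishes at the root and has energy at most $2$. So the
quotient norm of $f$ is at most $2$, and $\D(\Ext f)\le(2\|\Ext\|)^P$. For
$x\in S$, the average of $\varepsilon_x\pi_{x,k}(\Ext f)$ over all signs is
$a\pi_{x,k}(\Ext h_x)$. Averaging \eqref{pi} and using convexity, we obtain
\[
(2\|\Ext\|)^P\ge\delta\,\#S\;C_J(a/2)\ge2^{-P-1}C_J(a)/\Lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
If $\Phi(t)\approx t^p$ for $t\ge1$ and $\mu(X)<\infty$, then $p\geq1$ and
$\dot N^{1,\Phi}(X)=\dot N^{1,p}(X)$. So Lemma~\ref{powers} shows that (a) implies
(b). It also shows that (b) fails for $p=1$, with $m_n=\ell_n=b^{-n}$. It remains
to treat a function $\Phi$ that is comparable to no power on $[1,\infty)$.

For all $N\ge1$ and $t_0>0$ there are then $s,s'\ge t_0$ and an integer $j\ge1$
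with
\begin{equation}\label{ratio}
\Phi(b^js')/\Phi(s')\ge N^2\,\Phi(b^js)/\Phi(s).
\end{equation}
Indeed, otherwise $\gamma_i=\log(\Phi(b^it_0)/\Phi(t_0))$ satisfies
$|\gamma_{i+j}-\gamma_i-\gamma_j|\le2\log N$. Fekete's lemma, applied to
$\gamma_i\pm2\log N$, gives $\gamma$ with $|\gamma_i-\gamma i|\le2\log N$, and so
$\Phi$ is comparable to a power on $[1,\infty)$.

For each integer $N\geq1$ take $t_0$ with $\Phi(t_0)\ge2^NNK$, and take $s,s'$ and
$j=j_N$ as in \eqref{ratio}. Let $F_1(t)=w_N\Phi(t)$ and $F_2(t)=w_N'\Phi(b^jt)$.
We choose $w_N,w_N'>0$ so that
\begin{equation}\label{cross}
F_1(s)\ge NF_2(s)\ge NK,\qquad F_2(s')\ge NF_1(s')\ge NK,\qquad
w_N,w_N'\le2^{-N}.
\end{equation}
If $s\le s'$, this is achieved by requiring $F_1(s)=NK$ and $F_2(s)=K$. Otherwise
we require $F_2(s')=NK$ and $F_1(s')=K$.

Put $w_0=1$ and $k_0=j_0=0$. Choose inductively $k_N>k_{N-1}+j_{N-1}$ so large
that
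\[
\min\{w_N,w_N'\}\,b^{k_N}\ge w_{N-1}b^{k_{N-1}},\qquad
K^{k_N-1}\ge\max\{F_2(s),F_1(s')\}.
\]
Let $\ell_k=b^{-k}$. For $k_N\le k<k_{N+1}$ let $m_k=w_Nb^{k_N-k}$, except that
$m_{k_N+j_N}=w_N'$ when $N\ge1$. Then $m_k\ge\ell_k$ and $\sum_km_k<\infty$, so
Lemma~\ref{homog} applies.

Put $\Gamma=b/(b-1)$. If $J\subset[i,\infty)$ and $m_k\ge wb^{i-k}$ for $k\in J$,
then Jensen's inequality with the weights $b^{i-k}/\Gamma$ gives
\begin{equation}\label{lower}
C_J(a)\ge w\Gamma\,\Phi(b^ia/\Gamma)\ge\Gamma^{1-P}w\,\Phi(b^ia).
\end{equation}
In particular $C_0(1)>0$. Now let $n=k_N-1$, $J_1=\{k_N+j_N\}$ and
$J_2=\{k:k>n\}\setminus J_1$. Then \eqref{lower} applies to $J_2$ with $i=k_N$ and
$w=w_N$. For $a=sb^{-k_N}$ and $a'=s'b^{-k_N}$ we get from \eqref{cross}
\begin{align*}
C_n(a)&\le F_2(s),& C_{J_2}(a)&\ge\Gamma^{1-P}NF_2(s),\\
C_n(a')&\le F_1(s'),& C_{J_1}(a')&\ge NF_1(s').
\end{align*}
Both $F_2(s)$ and $F_1(s')$ lie in $[K,K^n]$. Whatever $A$ is, for large $N$
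neither $J_1$ nor $J_2$ has the property in Lemma~\ref{obstr}. So there is no
bounded linear extension operator.
\end{proof}

\subsection{Proof of Theorem \ref{index}}

\begin{proof}
By Lemma~\ref{homog} we may use the homogeneous norm.

\medskip\noindent{\bf Extension Part:}
As in \cite{BBGS,W}, set $u_n=E_nf$. Then $\Tr u=f$, $\D(u)=\A(f)$ and
$|u(0)|\lesssim\|f\|_{L^\Phi}$. So this linear extension is bounded on
$\A^\Phi(\bx)$ for every $\Phi$. It remains to show that $\Tr$ is defined and
bounded into $\A^\Phi(\bx)$ exactly when \eqref{low} holds.

\medskip\noindent{\bf Trace Part:}
Assume \eqref{low}. Then $\Phi(t/L)\le\Phi(1)+c^{-1}L^{-q}\Phi(t)$ for $t\ge0$ and
$L\ge1$. Fix $\delta\in(0,1)$ with $(1-\delta)q>\sigma$, and put
$\gamma=1-b^{-\delta}$. Let $\D(u)\le1$ and $S_n=\sum_{k\ge n}v_k^u$. Jensen's
inequality with the weights $\gamma b^{-\delta j}$ gives
\[
\Phi(\gamma b^nS_n)\le\Phi(1)+c^{-1}\sum_{j\ge0}b^{-(1-\delta)qj}\,
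\Phi(b^{n+j}v_{n+j}^u).
\]
We multiply by $m_n$, use $m_n\le b^{\sigma j}(1+j)^{|\lambda|}m_{n+j}$, and sum
over $n$. By \eqref{energy}, $\sum_n\int_\bx\phi_n(\gamma S_n)\,d\nu\lesssim1$. So
$f=\Tr u$ exists, and the term $n=1$ gives $\|f-u(0)\|_{L^\Phi}\lesssim1$. Since
$|f-u_{n-1}|\le S_n$, we have $|E_nf-E_{n-1}f|\le E_nS_n+E_{n-1}S_n$. Jensen's
inequality now gives $\A(\gamma f/2)\lesssim1$, so $\Tr$ is bounded.

\medskip\noindent{\bf Necessity:}
For $\sigma<1$, \eqref{low} holds with $q=1$, so let $\sigma\ge1$. If $\Tr$ is
bounded, there is $A$ such that $\A(\Tr u/A)\le1$ whenever $u(0)=0$ and
$\D(u)\le1$. Put $\alpha_k=\phi_k^{-1}(1)=b^{-k}\Phi^{-1}(1/m_k)$. For finitely
supported $v_k\ge0$, test with the function that vanishes up to level $n-1$ and
has $u_k-u_{k-1}=v_k\sum_{x\in V_{n-1}}h_x$ for $k\ge n$. Here
$\A(\Tr u/A)=(2/K)\phi_n(\sum_kv_k/A)$, and hence
\begin{equation}\label{test}
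\sum_{k\ge n}\phi_k(v_k)\le1\quad\Longrightarrow\quad
\sum_{k\ge n}v_k\le KA\alpha_n .
\end{equation}
In particular $\alpha_k\le KA\alpha_n$ for $k\ge n$.

Suppose that, for some integer $R\geq1$, we have $\alpha_{n+3R}\le\alpha_n/2$ for
all large $n$. Then $\alpha_{n+j}\lesssim b^{-\eta j}\alpha_n$ for all $n\geq1$ and
$j\geq0$, with some $\eta\in(0,1)$. Fix $\sigma<q<\sigma/(1-\eta)$. Given
$y\ge\Phi(1)$ and $Y\ge1$, choose $n$ with $y\approx1/m_n$ and $j$ with
$b^{q(1-\eta)j}\approx Y$. Then $Yy\lesssim1/m_{n+j}$, and the concavity of
$\Phi^{-1}$ gives
\[
\Phi^{-1}(Yy)\lesssim b^{n+j}\alpha_{n+j}\lesssim b^{(1-\eta)j}b^n\alpha_n
\approx Y^{1/q}\Phi^{-1}(y).
\]
With $y=\Phi(t)$ and $Y=\Phi(Lt)/\Phi(t)$, this is \eqref{low}.

Otherwise, for every $R$ there is $n\ge3R$ with $\alpha_{n+3R}>\alpha_n/2$. We
derive a contradiction, with implicit constants independent of $R$, $n$ and the
integer $r$ below. We have $\alpha_k\approx\alpha_n$ for $n\le k\le n+3R$. Put
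$N=n+R$. For $N\le k\le N+R$ and $|i|\le R$ we have
$\phi_k(b^i\alpha_{k+i})=m_k/m_{k+i}\approx b^{\sigma i}$. By the concavity of
$\phi_k^{-1}$,
\begin{equation}\label{flat}
\phi_k^{-1}(y)\approx\alpha_ny^{1/\sigma}\qquad
(N\le k\le N+R,\quad b^{-\sigma R}\le y\le b^{\sigma R}).
\end{equation}
Fix a large integer $r$, and let $R$ be large compared with $r$. If $\sigma>1$,
use \eqref{test} at level $N$ with $v_k=\phi_k^{-1}(1/r)$, $N\le k<N+r$. This gives
$r^{1-1/\sigma}\lesssim1$, which is false for large $r$.

If $\sigma=1$, pick one element of $\Q_{N+r}$ inside each element of $\Q_N$, and
let $S$ be their union. Let $f=a\chi_S$ with
$a=\phi_{N+r}^{-1}(K^r)\approx\alpha_nK^r$. The function with $u_k=0$ for $k<N+r$
and $u_k=f$ for $k\ge N+r$ has energy $1$. For $1\le j\le r$ we have
$|E_{N+j}f-E_{N+j-1}f|\gtrsim\alpha_nK^j$ on a set of measure $K^{-j}$. By
\eqref{flat}, $\A(f/A)\gtrsim r$, again a contradiction.
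\end{proof}

\subsection{Proof of Corollary \ref{border}}

\begin{proof}
We move the logarithm into the weight, following the idea of
\cite[Lemma 3.1]{W}. With $t=b^nv$, the functions $\phi_n(v)$ belonging to
$N^{1,\Phi}(X,\mu_{\lambda_2})$ and to $N^{1,p}(X,\mu_\lambda)$ are comparable to
\[
b^{-\sigma n}n^{\lambda_2}t^p\log^{\lambda_1}(e+t)\qquad\text{and}\qquad
b^{-\sigma n}n^\lambda t^p .
\]
If $t\le b^{\sigma n/(2p)}$, both are $\lesssim b^{-\sigma n/2}n^\lambda$, which is
summable. If $t$ is larger and one of them is $\lesssim K^n$, then
$\log(e+t)\approx n$ and the two are comparable. A function of energy at most $1$
satisfies $\phi_n(|u_n-u_{n-1}|)\le K^n$ everywhere. So if an edgewise affine
function has energy at most $1$ for one space, its energy for the other is
bounded by a constant. The two norms are therefore equivalent on edgewise affine
functions. By \eqref{energy} and the proof of Theorem~\ref{main}(i), these
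functions determine the existence of traces, the trace space and the existence of
a linear extension operator.

Hence we may assume that $\phi_n(v)=b^{(p-\sigma)n}n^\lambda v^p$. If $p=\sigma$
and $\lambda>p-1$, then $W_n\approx(n+1)^{\lambda-p+1}$, and the mean value theorem
gives $W_n-W_{n-1}\approx(n+1)^{\lambda-p}$. If $p=\sigma=1$ and $\lambda=0$, then
$W_n=1$ for $n\geq0$. In the other cases $W_0=0$. Now apply Theorem~\ref{main},
\eqref{power} and Lemma~\ref{powers}.
\end{proof}

\begin{example}\label{ex}
Take the weights \eqref{standard} with $\lambda=0$ and $\sigma=p>1$. We construct a
Young function $\Phi$, with $\Phi$ and $\Phi^*$ doubling and
\begin{equation}\label{between}
t^p\log^p(e+t)\lesssim\Phi(t)\lesssim t^p\log^{2p}(e+t),
\end{equation}
such that $N^{1,\Phi}(X,\mu_0)$ has traces but no bounded linear extension
operator. By Corollary~\ref{border}, both outer functions in \eqref{between} admit
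one.

Let $Z=\{z_1,z_2,\dots\}$ consist of positive even integers with
$z_{N+1}\ge z_N^{p+1}$. Put $\Theta(z)=(1+z)^p(1+\dist(z,Z))^p$ for $z\ge0$, and
$\Theta(z)=\Theta(0)$ for $z<0$. Then $\Theta(z+y)\le(1+|y|)^{2p}\Theta(z)$ for all
real $y,z$. Hence
\[
\Phi(t):=\int_0^t\int_0^sr^{p-2}\Theta(\log_br)\,dr\,ds\approx t^p\Theta(\log_bt),
\]
the functions $\Phi$ and $\Phi^*$ are doubling, and \eqref{between} holds. Traces
exist by Corollary~\ref{border}, and $\phi_k(v)\approx v^p\Theta(k+\log_bv)$.

Fix $\eta\in(0,1)$ with $b^{p\eta}<K$. For large $N$ let $n=z_N/2$,
$y=\lfloor\eta n\rfloor$ and
\[
J_1=\{k:n<k\le2n-y/2\},\quad J_2=\{k:k>2n-y/2\},\quad a_1=1,\quad a_2=b^y.
\]
Then $C_n(a_i)\le\Lambda_i:=\phi_{2n-\log_ba_i}(a_i)\approx a_i^pn^p$, and
$\Lambda_i\in[K,K^n]$. Suppose that $\sum_{k\in J_i}v_k=a_i$. The terms with
$v_k\ge a_ik^{-2}$ have sum at least $a_i/2$. For these terms, $z=k+\log_bv_k$ is
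within $2\log_bk$ of $k+\log_ba_i$. Thus $z\ge k/2$, and $\dist(z,Z)\gtrsim n$ if
$k\le z_{N+1}/2$. With $p'=p/(p-1)$, H\"older's inequality gives
\[
C_{J_i}(a_i)\gtrsim a_i^p\Big(\sum_{k>n}(nk)^{-p'}
+\sum_{k>z_{N+1}/2}k^{-p'}\Big)^{1-p}\gtrsim a_i^pn^{p+1}\approx n\Lambda_i
\qquad(i=1,2).
\]
By Lemma~\ref{obstr}, there is no bounded linear extension operator.
\end{example}

\subsection{Proof of Theorem \ref{finite}}

\begin{proof}
We first split the energy of each edge among the leaves below it. For interior
$x$ put $C_x=\sum_{\xi>x}C_{x,\xi}$. We show, by induction from the leaves, that
each $C_{x,\xi}'$ is an increasing homeomorphism of $[0,\infty)$. Every $\phi_x'$
has this property, and $C_{\hat\xi,\xi}=\phi_\xi$. Let $x\ne0$ be interior, and
assume the claim for $x$. By strict convexity, the minimizers are characterized by
the conservation of the currents $\phi_y'(U(\hat y)-U(y))$ at the vertices where
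$U$ is not prescribed (with $\phi_y'$ extended as an odd function). The total
current of $U_x^s$ is therefore $C_x'(s)$. Put $w(s)=(\phi_x')^{-1}(C_x'(s))$. Then
$U_{\hat x}^{s+w(s)}=U_x^s$ on the subtree rooted at $x$, so
\begin{equation}\label{rec}
C_{\hat x,\xi}'(s+w(s))=C_{x,\xi}'(s)\qquad(\xi>x).
\end{equation}
This completes the induction. Define Young functions $\phi_{x,\xi}$ by
$\phi_{x,\xi}'(w(s))=C_{x,\xi}'(s)$. We have $(\phi\ic C)'(s+w)=C'(s)$ whenever
$\phi'(w)=C'(s)$. Hence \eqref{rec} gives
\begin{equation}\label{split}
\sum_{\xi>x}\phi_{x,\xi}=\phi_x,\qquad
C_{\hat x,\xi}=\phi_{x,\xi}\ic C_{x,\xi},\qquad
\sum_{\xi>x}C_{\hat x,\xi}=\phi_x\ic C_x .
\end{equation}
The last identity shows, by induction, that $C_x\in\Delta(P)$. Put
$\phi_{\xi,\xi}=\phi_\xi$, and let $\B_T(f)$ be the right side of the formula in
the theorem.

\medskip\noindent{\bf Trace Part:}
Let $u=f$ on the leaves. Sum \eqref{hardy1} along the path to a leaf $\xi$, as in
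the proof of \eqref{hardy}, and use $2C_{\hat\xi,\xi}(t)\le\phi_\xi(2t)$ at the
end. This gives
\[
\sum_{x<\xi}H_{x,\xi}(|f(\xi)-u(x)|)\le
\sum_{0<x\le\xi}\phi_{x,\xi}(2|u(x)-u(\hat x)|).
\]
Summing over $\xi$ and using \eqref{split}, we get $\B_T(f)\le2^P\D(u)$.

\medskip\noindent{\bf Extension Part:}
Fix an interior $x\ne0$ and $d>0$, and take $v$ from Lemma~\ref{edge2} for
$\phi=\phi_x$ and $C=C_x$. Given real numbers $y_\xi$, apply \eqref{move} to each
pair $\phi_{x,\xi},C_{x,\xi}$, with these $d,v$ and with $y=y_\xi$. Recall that
\eqref{move} needs no doubling. By \eqref{split}, the corresponding numbers
\eqref{G} add up to the number $G\le-\kappa\phi_x(v)$ of the pair $\phi_x,C_x$.

Define $\delta\in(0,1)$ by $\delta^{q-1}=\kappa/4$. If $z=|y_\xi-d|>d/4$, then
\eqref{Hmax} gives
\[
\delta v\,C_{x,\xi}'(5z)\le C_{x,\xi}(5z+\delta v)-C_{x,\xi}(5z)
\le H_{x,\xi}(9z)+\phi_{x,\xi}(\delta v).
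\]
Since $\sum_\xi\phi_{x,\xi}(\delta v)=\phi_x(\delta v)\le\delta^q\phi_x(v)$, we
arrive at
\begin{equation}\label{vector}
\sum_{\xi>x}\big(C_{x,\xi}(|y_\xi-v|)-C_{\hat x,\xi}(|y_\xi|)\big)
+\frac\kappa2\phi_x(v)\le\frac3\delta\sum_{\xi>x}H_{x,\xi}(9|y_\xi-d|).
\end{equation}
This also holds for $d=v=0$.

Let $h=f/9$, and choose $c_x$ so that $c=9c_x$ attains the minimum for $x$ in
$\B_T(f)$. Set $u(0)=c_0$ and $u=h$ on the leaves. At an interior $x\ne0$, obtain
$u(x)$ by moving from $u(\hat x)$ towards $c_x$ by the distance $v$ that belongs to
$d=|c_x-u(\hat x)|$. Apply \eqref{vector} with $y_\xi=\pm(h(\xi)-u(\hat x))$, where
the sign is that of $c_x-u(\hat x)$, and sum over these $x$. For each leaf $\xi$
the differences telescope to
$\phi_\xi(|h(\xi)-u(\hat\xi)|)-H_{0,\xi}(|h(\xi)-c_0|)$. Hence
$(\kappa/2)\D(u)\le(3/\delta)\B_T(f)$. So $9u$ extends $f$, and
$\D(9u)\le6\cdot9^P(\kappa\delta)^{-1}\B_T(f)$.
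\end{proof}

\end{document}
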